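\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On twisted Sklyanin brackets on $\mathfrak{gl}_n$:\\
classification, bi-integrability and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
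\maketitle

\begin{abstract}
We study the quadratic Poisson brackets on $\mathfrak{gl}_n$ introduced by Sokolov and Talalaev and the pencils obtained from them by the argument shift. We prove that every bivector of degree at most two tangent to the zero sets of the antidiagonal minors is a multiple of the Sklyanin bracket plus a toric bracket. For all such brackets with a nonzero Sklyanin part we find the rank and the center. This settles two conjectures of these authors in a stronger form.

The main result is that all the corresponding pencils are bi-integrable. One set of $\lceil n^2/2\rceil$ functions is involutive for all of them, and monomials in the minors complete it. We compute the Jordan--Kronecker invariants of every pencil. We also quantize the involutive set by explicit formulas, both in multiparameter quantum matrices and in the enveloping algebras of the linear brackets.
\end{abstract}

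\tableofcontents

\section{Introduction}
Let $V=\CC^n$, $n\ge2$, with basis $v_1,\dots,v_n$, and let $L=\sum E_{ij}\otimes e_{ij}$ be the Lax matrix, whose entries are coordinates on the space of $n\times n$ matrices. We assign to $e_{ij}$ the weight $\wt e_{ij}=(v_i,v_j)$. These weights span the first of the spaces
\[
\Lambda=\Big\{(\mu,\nu)\in V\oplus V:\ \sum\mu_i=\sum\nu_i\Big\},\qquad
\Lambda_0=\{(\mu,\mu):\ \mu\in V\}.
\]
The word ``homogeneous'' will refer to this grading. In the arguments of forms on $\Lambda$ we write $f$ instead of $\wt f$. A number $w$ and a skew-symmetric form $\omega$ on $\Lambda$ define the bracket
\begin{equation}\label{br}
\{e_{ij},e_{kl}\}=w\big(\sign(k-i)+\sign(l-j)\big)e_{il}e_{kj}+\omega(e_{ij},e_{kl})\,e_{ij}e_{kl}.
\end{equation}
The first term is a multiple of the Sklyanin bracket. It respects the grading, so adding the second, toric, term preserves the Jacobi identity.

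We call $\omega$ \emph{admissible} if it vanishes on $\Lambda_0\times\Lambda_0$. This means that the Poisson tensor $\pi$ of \eqref{br} vanishes at the identity matrix $E$. In this case the argument shift produces a pencil of Poisson tensors
\begin{equation}\label{pencil}
\pi_\lambda(L)=\pi(L+\lambda E)=\pi(L)+\lambda\,\pi_{lin}(L).
\end{equation}
The admissible forms are exactly
\[
\omega(e_{ij},e_{kl})=(a+s)_{ik}+(b-s)_{jk}-(b+s)_{il}-(a-s)_{jl}
\]
with skew-symmetric $a,s$ and symmetric $b$. Thus the admissible brackets \eqref{br} are the family of Sokolov and Talalaev \cite[Section 2]{ST}.

Let $\Delta_k^+$ and $\Delta_k^-$ be the $k\times k$ minors in the upper-right and lower-left corners of $L$, with $\Delta_0^\pm=1$. As in \cite{ST}, we call them antidiagonal minors. Since $\Delta_n^\pm=\det L$, there are $2n-1$ of them. In terms of the symmetric form
\[
\beta\big((\mu,\nu),(\mu',\nu')\big)=\mu\cdot\mu'-\nu\cdot\nu'
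\]
their log-canonicity \cite[Theorem 2.3 and its proof]{ST} reads
\begin{equation}\label{logcan}
\{\Delta_k^\pm,f\}=(\omega\mp w\beta)(\Delta_k^\pm,f)\,\Delta_k^\pm f\qquad\text{for homogeneous } f.
\end{equation}

Sokolov and Talalaev conjectured that log-canonicity characterizes their family among the $r$-matrix brackets
\begin{equation}\label{ABCD}
\{L\otimes L\}=AL_1L_2+L_1BL_2+L_2CL_1+L_1L_2D,
\end{equation}
and checked this for $n\le6$. They listed central elements of four particular brackets and conjectured that these generate the centers. For two of the brackets they applied the argument shift to get involutive families. Completeness of these families is not discussed in \cite{ST}, and quantization is posed there as a problem.

We prove the two conjectures, with small necessary corrections, in Sections \ref{s:class} and \ref{s:center}. The first holds without the ansatz \eqref{ABCD} and without the Jacobi identity. The second is a special case of a formula valid for all $\omega$. The main results are Theorems \ref{ThInt}, \ref{ThJK} and \ref{ThQ}. For every admissible bracket with $w\ne0$ they give a complete family in bi-involution, the Jordan--Kronecker decomposition of the pencil, and commuting quantum integrals. Note that for even $n$ a general bracket of the family has trivial center, so the shift of central elements gives no integrals for it. Earlier work on each question is discussed in the corresponding section.

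Throughout the paper
\[
m=\lfloor n/2\rfloor,\qquad \varepsilon=n-2m,\qquad N=(n^2+\varepsilon)/2,\qquad \bar i=n+1-i,
\]
$[a,b]=\{a,\dots,b\}$, and $\bar\mu$ is the vector $\mu\in V$ written in the reverse order.

\section{A characterization of the general family}\label{s:class}

It is known that brackets compatible with a cluster structure differ from a multiple of the standard one by toric terms \cite{GSV,GSSV}. In \cite{LM} standard brackets are recovered as deformations of log-canonical ones. The hypothesis below involves only $2n-1$ hypersurfaces.

\begin{Th}\label{ThClass}
Let $\{\cdot,\cdot\}$ be a skew-symmetric biderivation of $\CC[e_{ij}]$ such that all $\{e_{ij},e_{kl}\}$ have degree at most two. Suppose that every antidiagonal minor $\Delta$ divides $\{f,\Delta\}$ for all $f$. Then the bracket has the form \eqref{br}. In particular, it satisfies the Jacobi identity and the relations \eqref{logcan}.
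\end{Th}

Consider all polynomial vector fields tangent to the hypersurfaces $\Delta_k^\pm=0$. They include the fields $\{f,\cdot\}$. Call a subvariety \emph{stable} if it is preserved by the local flows of all these fields, or equivalently, if they preserve its ideal. Intersections, irreducible components and singular loci of stable varieties are stable. Producing matrix Schubert varieties from one divisor by intersecting and decomposing is a familiar device, see \cite{Kn}.

\begin{Lem}\label{stable}
The following varieties are stable:
\begin{itemize}
\item the matrices in which a given upper-right or lower-left rectangular block has rank at most $r$;
\item the matrices in which a given row or a given column is zero.
\end{itemize}
\end{Lem}
\begin{proof}
For $a\ge b$ let $Y_{a,b}$ be the set of matrices whose upper-right $a\times b$ block has dependent columns. It is irreducible of codimension $a-b+1$, and $Y_{a,a}$ is stable. For $b\ge 2$ the minor $\Delta^+_{b-1}$ vanishes on $Y_{a,b-1}\subset Y_{a,b}$, but not on the whole of $Y_{a,b}$. Hence $Y_{a,b-1}$ is a component of $Y_{a,b}\cap\{\Delta_{b-1}^+=0\}$, and all $Y_{a,b}$ are stable by induction. The case $a\le b$ and the other corner are treated in the same way. Smaller ranks are obtained by taking successive singular loci.

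Now consider the stable variety on which the columns $1,\dots,p$ are dependent and the columns $p,\dots,n$ are dependent. Its points of rank $n-1$ form an open subset. They are precisely the matrices with kernel $\CC v_p$. Therefore the matrices with zero $p$-th column form a component. The argument for rows is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThClass}]
By the lemma, the bracket restricts to any submatrix when all the other entries are set to zero. Moreover, every upper-right or lower-left minor of the submatrix divides its restricted brackets.

The lemma also shows that each monomial of $\{e_{ij},e_{kl}\}$ meets the rows $i,k$ and the columns $j,l$. Hence it is quadratic, and it lies in a $2\times2$ submatrix containing $e_{ij}$ and $e_{kl}$. For such a submatrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we get
\[
\{a,b\}=b(\alpha a+\alpha'c),\quad \{d,b\}=b(\delta d+\delta'c),\quad
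\{c,b\}=\eta\, bc,\quad \{a,d\}\in\CC ad+\CC bc.
\]
The polynomial
\[
\{ad-bc,b\}=b\big((\alpha+\delta)ad+\alpha'cd+\delta'ac-\eta\, bc\big)
\]
is divisible by $ad-bc$, so $\alpha'=\delta'=0$. By transposition, $\{a,c\}\in\CC ac$ and $\{d,c\}\in\CC dc$. Thus the bracket of two entries of $L$ is a multiple of their product, except that for $i<k$, $j<l$ the bracket $\{e_{ij},e_{kl}\}$ may also contain a term $\gamma^{ik}_{jl}e_{il}e_{kj}$.

Take a $2\times3$ submatrix with rows $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$, and denote its coefficients by $\gamma_{12},\gamma_{13},\gamma_{23}$. Then
\begin{align*}
\{x_1y_2-x_2y_1,\,y_3\}\big|_{y_3=0}&=(\gamma_{13}-\gamma_{23})\,x_3y_1y_2,\\
\{x_1,\,x_2y_3-x_3y_2\}\big|_{x_1=0}&=(\gamma_{13}-\gamma_{12})\,x_2x_3y_1.
\end{align*}
Divisibility by the two minors forces $\gamma_{12}=\gamma_{13}=\gamma_{23}$. So $\gamma_{jl}^{ik}$ does not depend on the columns. By transposition it does not depend on the rows. Denote it by $2w$.

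Subtract the first term of \eqref{br}, which satisfies the hypothesis by \eqref{logcan}. The remainder has the form $\eta(ij,kl)e_{ij}e_{kl}$. Since $\det L$ divides its bracket with $e_{ij}$, the sum $\sum_k\eta(ij,k\sigma(k))$ does not depend on the permutation $\sigma$. Hence
\[
\eta(ij,kl)+\eta(ij,k'l')=\eta(ij,kl')+\eta(ij,k'l),
\]
that is, $\eta(ij,kl)$ is a linear function of $\wt e_{kl}$. By skew-symmetry $\eta$ comes from a skew-symmetric form on $\Lambda$.
\end{proof}

\begin{Rem}
For brackets vanishing at $E$, in particular for \eqref{ABCD} with $A+B+C+D=0$, the theorem proves the conjecture of \cite[Remark 2.4]{ST} for all $n$. Without this condition one has to allow non-admissible forms, as the example $\{e_{ij},e_{kl}\}=\sign(i-k)e_{ij}e_{kl}$ shows.
\end{Rem}

From now on we assume $w\neq0$ and rescale the bracket so that $w=1$.

\section{Ranks and centers of the quadratic brackets}\label{s:center}

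The generic symplectic leaves of the Sklyanin bracket are well known \cite{BS,KZ}, and twists which remain Poisson--Lie were studied in \cite{HLT}. In this section $\omega$ is arbitrary. The answer depends on its restriction to the space
\[
W=\{(\mu,\bar\mu):\ \mu\in V\}\subset\Lambda,
\]
which is spanned by the weights of the antidiagonal entries $e_{i\bar i}$. Put
\[
c=\dim\ker(\omega|_W).
\]

The antidiagonal minors and the entries $e_{ij}$ with $i,j\ge2$ form a birational system of coordinates. Indeed, the entries of the first row and the first column are found from them successively by solving linear equations. Let $\cM$ be the $(2n-1)$-dimensional space of functions
\[
F=\sum_{k=1}^n\big(p_k\log\Delta_k^++q_k\log\Delta_k^-\big),\qquad p_k,q_k\in\CC,
\]
considered up to additive constants. With $\theta=\wt\det L$ we put
\[
x(F)=\sum\big(p_k\wt\Delta_k^++q_k\wt\Delta_k^-\big),\qquad
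y(F)=\sum\big(q_k\wt\Delta_k^--p_k\wt\Delta_k^+\big)\bmod\CC\theta .
\]
Each of the sets $\{\wt\Delta_k^+\}$ and $\{\wt\Delta_k^-\}$ is a basis of $W$. Hence $(x,y)$ is an isomorphism $\cM\to W\oplus W/\CC\theta$. The kernel of $\beta$ on $\Lambda$ is $\CC\theta$, and \eqref{logcan} becomes
\begin{equation}\label{ell}
\{F,f\}=\ell_F(f)\,f,\qquad \ell_F=\omega(x(F),\cdot)+\beta(y(F),\cdot)\in\Lambda^*.
\end{equation}
The central elements of $\cM$ form the subspace $\cZ=\{F:\ell_F=0\}$.

\begin{Th}\label{ThCenter}
The map $x$ is an isomorphism of $\cZ$ onto $\ker(\omega|_W)$, and the generic rank of the bracket \eqref{br} is $n^2-c$. The center of the field of rational functions is generated by the monomials $\exp F$, where $F$ runs over a basis of the lattice of elements of $\cZ$ with integer coefficients.
\end{Th}
\begin{proof}
The form $\beta$ vanishes on $W\times W$. By counting dimensions, $y\mapsto\beta(y,\cdot)$ identifies $W/\CC\theta$ with the annihilator of $W$ in $\Lambda^*$. So the equation $\ell_F=0$ is solvable for $y$ if and only if $\omega(x,W)=0$, and the solution is unique. This proves the first claim and shows that the rank is at most $n^2-c$.

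Evaluate \eqref{br} at the matrix $e_{ij}=\delta_{j\bar i}$. The first term survives only for $(k,l)=(\bar j,\bar i)$, where it equals $2\sign(n+1-i-j)$. It pairs off the $n^2-n$ entries outside the antidiagonal. The second term involves only the antidiagonal entries and gives the matrix of $\omega|_W$. The rank at this point is therefore $n^2-c$.

It follows that the differential of a central rational function $f$ lies in the span of $dF$, $F\in\cZ$. In the coordinates above, $f$ depends only on the minors. It is annihilated by the derivations $\sum a_\Delta\Delta\,\partial/\partial\Delta$ with $a\perp\cZ$. The numerator and denominator of $f$ in lowest terms are then eigenvectors of these derivations with equal eigenvalues. Thus the exponents of any two of their monomials differ by an element of $\cZ$.
\end{proof}

\begin{Rem}\label{four}
Let $\varsigma$ be the form on $V$ with $\varsigma(v_i,v_k)=\sign(i-k)$. After multiplication by $2$, the four-dimensional family of \cite[Section 3]{ST} with $z_1=1$ corresponds to
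\[
\omega=z_2(\mu\cdot\nu'-\nu\cdot\mu')+z_3\,\varsigma(\mu-\nu,\mu'-\nu')+2z_4\big(\varsigma(\mu,\mu')-\varsigma(\nu,\nu')\big).
\]
(We normalize $z_3$ as in the tensor formula of \cite{ST}; the coordinate formula there has an extra factor $2$.) Since $\varsigma(\bar\mu,\bar\mu')=-\varsigma(\mu,\mu')$, the restriction to $W$ is $4z_4\,\varsigma(\mu,\mu')$. Hence $c=n$ for $z_4=0$, and $c=\varepsilon$ otherwise.

Each of the four lists in \cite[Conjecture 4.6]{ST} reduces to $n$ central monomials in disjoint sets of minors. Their exponent vectors are primitive, with one exception: for even $n$ the element $(\Delta_m^+)^2$ in \cite[Theorem 4.2]{ST} must be replaced by $\Delta_m^+$. After this replacement each list is a basis of the lattice, and the conjecture follows.
\end{Rem}

\section{Complete families in bi-involution}

In the rest of the paper $\omega$ is admissible. Let $[I|J]$ denote the minor with rows $I$ and columns $J$. For $0\le k\le m$ and $0\le j\le n-2k$ put
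\begin{equation}\label{tau}
\tau^+_{kj}=\sum_{I\subset[k+1,n-k],\ |I|=j}\big[\,[1,k]\cup I\ \big|\ I\cup[n-k+1,n]\,\big],
\end{equation}
and define $\tau_{kj}^-$ by exchanging rows and columns. The minors $\tau_{k0}^\pm=\Delta_k^\pm$, $1\le k\le m$, will be called \emph{small}. They do not change under the argument shift. The other minors give monic polynomials
\begin{equation}\label{P}
P_k^\pm(\lambda)=(-1)^{kn}\frac{\Delta^\pm_{n-k}(L+\lambda E)}{\Delta_k^\pm}
=\sum_{j=0}^{n-2k}H^\pm_{kj}\lambda^{n-2k-j},\qquad H_{kj}^\pm=(-1)^{kj}\frac{\tau^\pm_{kj}}{\Delta_k^\pm},
\end{equation}
where $0\le k<n/2$. Let $\cP$ be the set of these polynomials, with $P_0^+=P_0^-$ counted once. The sum of their degrees is $N$. By ``the functions $H$'' we mean their $N$ non-leading coefficients. All homogeneous components of these functions have weights in $\Lambda_0$.

The functions $H$ themselves are classical. They are the chop integrals of the full Toda system \cite{DLNT}, taken from both corners; for non-symmetric Lax matrices and the standard factorizations see \cite{DLT}. A bi-Hamiltonian approach to chop integrals of the full Kostant--Toda lattice was proposed in \cite{DM}. The idea of adding eigenvalues of a pencil to its Casimir functions is also known, see \cite{Iz,Ko}.

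\begin{Lem}\label{indep}
The functions $H$ and the $2m$ small minors are algebraically independent.
\end{Lem}
\begin{proof}
Use the lexicographic order with $e_{11}>e_{12}>\dots>e_{nn}$. It suffices to show that the leading monomials of the nonconstant $\tau_{kj}^\pm$ are multiplicatively independent. Such a monomial is the diagonal term of the minor with $I=[k+1,k+j]$. For $k=0$ it is $e_{11}\cdots e_{jj}$. For $k>0$ it involves only entries above the diagonal or only entries below it, according to the sign. So it is enough to treat $\tau_{kj}^+$ with $k>0$.

Let $u(a,b)$ be the product of the last $b$ entries of the $a$-th superdiagonal, where $a,b\ge1$ and $a+b\le n$. These monomials are multiplicatively independent. With $l=n-k-j$, the leading monomial of $\tau_{kj}^+$ is
\[
e_{1,k+1}\cdots e_{j,k+j}\cdot e_{j+1,n-k+1}\cdots e_{j+k,n}
=u(k,n-k)\,\frac{u(l,k)}{u(k,l)},\qquad k\le l\le n-k.
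\]
The cases $l=k$ and $l=n-k$ give every $u(a,n-a)$ exactly once. Each remaining monomial contains a factor $u(l,k)$ which occurs in no other one.
\end{proof}

Thus near a generic point the roots $\lambda_1,\dots,\lambda_N$ of the polynomials in $\cP$ are distinct. Together with the small minors they have independent differentials.

Let $\cM_0\subset\cM$ be spanned by the logarithms of the small minors. Every $F\in\cM$ has a unique decomposition
\begin{equation}\label{dec}
F=F^0+\sum_{P\in\cP}p_P(F)\log P(0),\qquad F^0\in\cM_0.
\end{equation}
The argument shift replaces $P(0)$ here by $P(\lambda)$. We put
\[
\cD=\{F\in\cM_0:\ \ell_F(\Lambda_0)=0\},\qquad \cZ_0=\{F\in\cZ:\ F^0=0\}.
\]
To describe these spaces, write $W=W_+\oplus W_-$, where $W_\pm$ is given by $\bar\mu=\pm\mu$. Then $W_+\subset\Lambda_0$, $\dim W_+=m+\varepsilon$ and $\dim W_-=m$. The subscript ``$-$'' will denote the projection to $W_-$. Let
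\[
K=\{a\in W_-:\ \omega(a,W_+)=0\},\qquad d=\dim K,\qquad d_0=\dim\ker(\omega|_K).
\]

\begin{Lem}\label{linalg}
The map $x_-$ is an isomorphism $\cD\to K$, and $\{F,G\}=\omega(x_-(F),x_-(G))$ for $F,G\in\cD$. The elements of $\cD$ are central for the linear bracket. Moreover,
\[
c=d+d_0+\varepsilon,\qquad \dim\cZ_0=d+\varepsilon .
\]
\end{Lem}
\begin{proof}
The vectors $(\wt\Delta_k^+)_-=-(\wt\Delta_k^-)_-$, $1\le k\le m$, form a basis of $W_-$. Hence $(x_-,y_-)$ is an isomorphism $\cM_0\to W_-\oplus W_-$. Both $\omega$ and $\beta$ vanish on $\Lambda_0\times\Lambda_0$, so for any $F\in\cM$
\begin{equation}\label{ell0}
\ell_F=\omega(x_-(F),\cdot)+\beta(y_-(F),\cdot)\qquad\text{on }\Lambda_0.
\end{equation}
The form $\beta$ identifies $W_-$ with the annihilator of $W_+$ in $\Lambda_0^*$. This gives $\cD\cong K$. For $F,G\in\cD$ we have $\{F,G\}=\omega(x(F),x(G))$ by \eqref{ell}, and the components in $W_+$ do not contribute. Since $F$ is shift invariant,
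\[
\{F,e_{ij}\}_\lambda=\ell_F(e_{ij})(e_{ij}+\lambda\delta_{ij}).
\]
This does not depend on $\lambda$, because $\ell_F(e_{ii})=0$.

A vector $s+a$ with $s\in W_+$, $a\in W_-$ lies in $\ker(\omega|_W)$ if and only if $a\in K$ and $\omega(s,\cdot)=-\omega(a,\cdot)$ on $W_-$. The functionals $\omega(s,\cdot)$ fill the annihilator of $K$ in $W_-^*$, which has dimension $m-d$. So $\ker(\omega|_W)$ projects onto $\ker(\omega|_K)$, and its intersection with $W_+$ has dimension $d+\varepsilon$. This gives the formula for $c$.

Finally, $x_-$ and $y_-$ vanish on every $\log P(0)$. By \eqref{ell0}, for $F\in\cZ$ we get $F^0\in\cD$ and $x_-(F^0)=x_-(F)$. Therefore $F^0=0$ if and only if $x(F)\in W_+$.
\end{proof}

An involutive family for a bracket of corank $c$ is \emph{complete} if it contains $(n^2+c)/2$ independent functions. This is the largest possible number.

\begin{Th}\label{ThInt}
The $N$ functions $H$ are in involution with respect to the quadratic and the linear brackets for all admissible $\omega$. For a given $\omega$, let $F_1,\dots,F_r$ be a basis of a maximal isotropic subspace of $\cD\cong K$. Then $r=\lfloor c/2\rfloor$, and the functions $H,F_1,\dots,F_r$ are in involution for both brackets. They form a complete family for every $\pi_\lambda$, $\lambda\in\CC$.
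\end{Th}
\begin{proof}
Let $\lambda_a$ be a root of $\Delta(L+\lambda E)$, where $\Delta$ is an antidiagonal minor. By \eqref{logcan}, $d\Delta$ lies in the kernel of $\pi$ wherever $\Delta=0$. The root is simple, so $d\Delta$ at the point $L+\lambda_aE$ is a nonzero multiple of $d\lambda_a$. Hence
\begin{equation}\label{root}
d\lambda_a\in\ker\pi_{\lambda_a}.
\end{equation}
For $a\ne b$ the expression $\pi_\lambda(d\lambda_a,d\lambda_b)$ is affine in $\lambda$ and vanishes at $\lambda_a$ and $\lambda_b$. So it vanishes identically, and the functions $H$ commute for both brackets.

The $F_i$ are central for the linear bracket. For the quadratic one they commute with each other by isotropy, and with $H$ because $\ell_{F_i}(\Lambda_0)=0$. All the functions are independent by Lemma \ref{indep}. By Lemma \ref{linalg}, $r=(d+d_0)/2=(c-\varepsilon)/2$, so $N+r=(n^2+c)/2$.
\end{proof}

If all the numbers $\omega(e_{ij},e_{kl})$ are rational, the $F_i$ can be chosen with integer coefficients. Replacing them by $\exp F_i$, we get a complete family of rational functions.

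\section{Invariants of the pencils and centers of the linear brackets}

We recall the Jordan--Kronecker theorem \cite{Tho,BZ}. A pencil of skew-symmetric forms on a complex vector space is a direct sum of blocks of two kinds. On a Kronecker block, of size $2k+1$, every form of the pencil has corank one, and the kernel is spanned by $\xi_0+\lambda\xi_1+\dots+\lambda^k\xi_k$ with independent $\xi_i$. On a Jordan block, of even size, the form degenerates for exactly one $\lambda\in\CC\cup\{\infty\}$, called the eigenvalue, and has corank two there. In our case $\lambda=\infty$ corresponds to $\pi_{lin}$. The study of pencils formed by a quadratic and a linear bracket was proposed in \cite[Problem 5.8]{BMMT}.

Call $P\in\cP$ \emph{active} if $p_P(F)\neq0$ for some $F\in\cZ$, that is, if its numerator occurs in a central monomial. For $\cS\subset\cP$ let $\cZ(\cS)$ consist of those $F\in\cZ$ for which $p_P(F)=0$ for all $P\notin\cS$. Denote by $h_P$ the subleading coefficient of $P$.

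\begin{Th}\label{ThJK}
At a generic point the pencil \eqref{pencil} is the sum of the following blocks:
\begin{itemize}
\item one $2\times2$ Jordan block for each root of each inactive polynomial, with this root as the eigenvalue;
\item $(d-d_0)/2$ Jordan blocks of size $2\times2$ with eigenvalue $\infty$;
\item $c$ Kronecker blocks, whose sizes $2k_i+1$ are determined by the equalities
\begin{equation}\label{kron}
\sum_{i=1}^c\max(0,t-k_i)=\max_{\cS\subset\cP}\Big(t\dim\cZ(\cS)+\dim\big(\cZ(\cS)\cap\cZ_0\big)-\sum_{P\in\cS}\deg P\Big)
\end{equation}
for $t=1,2,\dots$
\end{itemize}
The linear bracket has corank $2d+\varepsilon$. A full set of its independent Casimir functions consists of a basis of $\cD$ and the sums $\sum_Pp_P(F)h_P$, where $F$ runs over a basis of $\cZ_0$. The functions $H$ and a basis of $\cD$ form a complete involutive family for it.
\end{Th}
\begin{proof}
For generic $\lambda$ the kernel of $\pi_\lambda$ has dimension $c$. By Theorem \ref{ThCenter} and \eqref{dec} it consists of the covectors
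\begin{equation}\label{ker}
dF^0-\sum_{a=1}^N\frac{p_a(F)}{\lambda-\lambda_a}\,d\lambda_a,\qquad F\in\cZ,
\end{equation}
where $p_a=p_P$ if $\lambda_a$ is a root of $P$. For $F\in\cZ_0$ the leading term of \eqref{ker} at $\lambda=\infty$ is $\lambda^{-1}d\sum p_P(F)h_P$. So this sum is central for $\pi_{lin}$. Together with $\cD$ we get $2d+\varepsilon$ Casimir functions, which are independent by Lemma \ref{indep}. Hence there are at least $(2d+\varepsilon-c)/2=(d-d_0)/2$ Jordan blocks at infinity.

Let $N'$ be the number of roots of the active polynomials. As $\lambda$ varies, the covectors \eqref{ker} span the same space as the differentials of these roots and the $dF^0$, $F\in\cZ$. Its dimension is $N'+d_0$. Thus $\sum(k_i+1)=N'+d_0$, and the Kronecker blocks have total size $2(N'+d_0)-c$.

If $\lambda_a$ is a root of an inactive polynomial, the covectors \eqref{ker} are regular at $\lambda=\lambda_a$. They span there a $c$-dimensional space which does not contain $d\lambda_a$. By \eqref{root}, $\lambda_a$ is an eigenvalue of a Jordan block.

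The blocks found so far have total size at least
\[
2(N'+d_0)-c+2(N-N')+(d-d_0)=2N-\varepsilon=n^2.
\]
So there are no other blocks, all Jordan blocks have size two, and the corank of $\pi_{lin}$ is $2d+\varepsilon$. The last assertion of the theorem follows from $N+d=(n^2+2d+\varepsilon)/2$.

It remains to prove \eqref{kron}. Its left side is the dimension of the space of polynomial solutions of $\pi_\lambda\xi(\lambda)=0$ of degree less than $t$. Such a solution has the form \eqref{ker} with a rational function $F(\lambda)$ taking values in $\cZ$. Let $X_t$ be the space of $\cZ$-valued polynomials of degree at most $t$ whose coefficient at $\lambda^t$ lies in $\cZ_0$. The differentials of the roots and of the small minors are independent. So the conditions on $F(\lambda)$ are
\[
F(\lambda)\in X_t,\qquad p_a\big(F(\lambda_a)\big)=0,\quad a=1,\dots,N.
\]
We use Rado's theorem in the following form \cite{Ra,Pe}. If $A_1,\dots,A_N$ are nonempty subsets of a finite-dimensional vector space, the largest rank of a system $\phi_1\in A_1,\dots,\phi_N\in A_N$ equals
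\[
\min_{J\subset[1,N]}\Big(\operatorname{rank}\bigcup_{a\in J}A_a+N-|J|\Big).
\]
Let $A_a\subset X_t^*$ consist of the functionals $p_a(F(z))$, $z\in\CC$. The roots vary independently, so the largest rank is attained at a generic point. The sets $A_a$ coincide for roots of the same polynomial. Hence we may take for $J$ the set of all roots of the polynomials outside some $\cS\subset\cP$. The common kernel of $\bigcup_{a\in J}A_a$ then has dimension $t\dim\cZ(\cS)+\dim(\cZ(\cS)\cap\cZ_0)$, which gives \eqref{kron}.
\end{proof}

\begin{Rem}
The shifts of central elements alone form a complete family exactly when there are no Jordan blocks, that is, when $d=d_0$ and all polynomials are active. This holds for the Sklyanin bracket, where \eqref{kron} gives the sizes $1,3,\dots,2n-1$. It fails for the Kostant--Toda bracket $z_1=z_2=z_3=1$, $z_4=0$ with odd $n$. Indeed, $\Delta^+_{m+1}$ is absent from its center (see \cite[Remark 4.3]{ST} and Remark \ref{four}), so the integral $H^+_{m1}$ is missed. For even $n$ and general $\omega$ we have $c=0$, and the pencil consists of $N$ Jordan blocks.
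\end{Rem}

\section{Quantization}

The RTT algebra $\cA_n$ is generated over $\QQ[q^{\pm1}]$ by elements $t_{ij}$ with the relations
\[
t_{ij}t_{il}=qt_{il}t_{ij},\quad t_{ij}t_{kj}=qt_{kj}t_{ij},\quad
[t_{il},t_{kj}]=0,\quad [t_{ij},t_{kl}]=(q-q^{-1})t_{il}t_{kj}
\]
for $i<k$, $j<l$. It is a domain graded by weights, and the ordered monomials form its basis. In this section $[I|J]$ is the quantum minor
\[
[I|J]=\sum_{\sigma:I\to J}(-q)^{\inv\sigma}\prod_{i\in I}t_{i\sigma(i)}.
\]
Here $\sigma$ runs over bijections, $\inv\sigma$ is the number of inversions, and products are taken in increasing order of $i$. The transposition $t_{ij}\mapsto t_{ji}$ is an automorphism sending $[I|J]$ to $[J|I]$, see \cite{PW,KS}.

Extend the scalars to $\CC[[\hbar]]$ by $q=e^\hbar$, and twist the product of homogeneous elements as in \cite{AST}:
\begin{equation}\label{star}
f*g=e^{\hbar\,\omega(f,g)/2}fg.
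\end{equation}
The resulting algebra $\cA_\omega$ is a quantization of the bracket \eqref{br}. Define $\hat\Delta_k^\pm$ and $\hat\tau_{kj}^\pm$ by the same formulas as before, with quantum minors. The $\hat\Delta_k^\pm$ are normal (see \eqref{normal} below), so they can be inverted. Using the untwisted product, put
\[
\hat H^\pm_{kj}=(-q)^{-kj}\,\hat\tau_{kj}^\pm\,(\hat\Delta_k^\pm)^{-1}.
\]

For $k=0$ these are the sums of principal quantum minors. Their commutativity is known \cite{DL}, and they generate a maximal commutative subalgebra of $\cA_n$ for generic $q$ \cite{Me}. However, there are only $n$ of them. Quantum chop integrals were constructed for $U(\mathfrak{gl}_n)$ and its Borel subalgebra in \cite{Skr,T1}. For reflection equation algebras a commuting family of $n$ quasideterminants is obtained in \cite{T2}, where a version with a spectral parameter is left open. The next theorem gives a family with a spectral parameter for the algebras $\cA_\omega$.

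\begin{Th}\label{ThQ}
For every admissible $\omega$ the $N$ elements $\hat H_{kj}^\pm$ commute in the localization of $\cA_\omega$ by the antidiagonal minors.

For $F\in\cM$ with integer coefficients let $M_F$ be the corresponding monomial in the quantum minors. If $F\in\cZ$, then $M_F$ is central. If the $F_i$ in Theorem \ref{ThInt} have integer coefficients, then the $\hat H^\pm_{kj}$ and the $M_{F_i}$ commute. In particular, the whole complete family is quantized whenever $c\le1$ or $\omega$ is rational.
\end{Th}

The proof rests on the following exchange relations. The first one is well known. The second extends the usual $R$-matrix argument for the commutativity of traces.

\begin{Lem}\label{exch}
For homogeneous $f\in\cA_n$ we have
\begin{equation}\label{normal}
\hat\Delta_k^\pm f=q^{\mp\beta(\Delta_k^\pm,f)}f\hat\Delta_k^\pm .
\end{equation}
If $f$ runs over the minors in $\hat\tau_{kj}^+$ and $g$ over the minors in $\hat\tau^-_{li}$, then
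\begin{equation}\label{tautau}
\hat\tau^+_{kj}\,\hat\tau^-_{li}=\sum_{f,g}q^{-\beta(f,g)}\,gf .
\end{equation}
\end{Lem}
\begin{proof}
We may work over $\QQ(q)$. Consider $U_q(\mathfrak{gl}_n)$ with the coproduct $u\mapsto\sum u'\otimes u''$ given by
\[
\sE_s\mapsto\sE_s\otimes1+\sK_s\otimes\sE_s,\qquad \sF_s\mapsto\sF_s\otimes\sK_s^{-1}+1\otimes\sF_s.
\]
The algebra $\cA_n$ embeds into its dual, with $t_{ij}$ the matrix coefficients of the vector representation \cite{KS}. The minors $[I|J]$ are the matrix coefficients of the quantum exterior powers in a basis $v_I$. In this basis $\sF_s$ replaces $s$ by $s+1$ in $I$ when this is possible, and gives zero otherwise. The operator $\sE_s$ is its transpose.

By \cite[Theorem 7.3]{Ja}, on the tensor product of two exterior powers
\begin{equation}\label{Rmat}
\sum u'\otimes u''=\Theta Q\Big(\sum u''\otimes u'\Big)Q^{-1}\Theta^{-1}.
\end{equation}
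Here $Q$ multiplies $v_I\otimes v_{I'}$ by $q^{-|I\cap I'|}$, and $\Theta-1$ is a linear combination of operators $\sF_{s_1}\cdots\sF_{s_p}\otimes\sE_{r_1}\cdots\sE_{r_p}$ with $p\ge1$.

To an operator $X$ on an exterior power we assign $f_X=\sum X_{JI}[I|J]$, so that $f_X(u)=\tr(Xu)$. Suppose that $X\otimes Y$ commutes with $\Theta$. Multiply \eqref{Rmat} by $X\otimes Y$ and take the trace. Then $\Theta$ cancels, and we obtain
\begin{equation}\label{XY}
f_Xf_Y=\sum q^{-|I\cap I'|+|J\cap J'|}\,X_{JI}Y_{J'I'}\,[I'|J']\,[I|J].
\end{equation}
The exponent is $-\beta([I|J],[I'|J'])$.

If $f_X=\hat\Delta_k^+$, then $X\sF_s=\sF_sX=0$ for all $s$, so $Y$ can be arbitrary. If $f_Y=\hat\Delta_k^-$, then $Y\sE_s=\sE_sY=0$, so $X$ can be arbitrary. This proves \eqref{normal} for the generators, and hence in general.

Now let $f_X=\hat\tau^+_{kj}$. Then $X$ sends $v_{[1,k]\cup I}$ to $v_{I\cup[n-k+1,n]}$ for $I\subset[k+1,n-k]$, and annihilates the other basis vectors. If $s\le k$, the index $s$ is absent from the images of both $X$ and $\sF_s$. If $s\ge n-k$, the index $s+1$ is present in both images. In either case $X\sF_s=\sF_sX=0$. For $k<s<n-k$ the operator $\sF_s$ changes only $I$, so it commutes with $X$. By transposition, the operator $Y$ with $f_Y=\hat\tau_{li}^-$ commutes with all $\sE_s$. Hence \eqref{XY} applies and gives \eqref{tautau}.
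\end{proof}

\begin{proof}[Proof of Theorem \ref{ThQ}]
The homogeneous components of $\hat H^\pm_{kj}$ have weights in $\Lambda_0$. For such elements \eqref{star} coincides with the untwisted product. So it is enough to prove their commutativity for $\omega=0$.

First consider opposite corners. Let $D=\hat\Delta_k^+$ and $D'=\hat\Delta_l^-$, and let $f,g$ be as in \eqref{tautau}. By \eqref{normal}, $D$ commutes with $f$ and $D'$ commutes with $g$. Lemma \ref{exch} gives
\[
D^{-1}\hat\tau^+_{kj}\,\hat\tau^-_{li}\,D'^{-1}
=\sum_{f,g}q^{-\beta(D^{-1}f,\ gD'^{-1})}\,(gD'^{-1})(D^{-1}f).
\]
All the exponents are zero, since $\beta$ vanishes on $\Lambda_0\times\Lambda_0$. Thus $[\hat H^+_{kj},\hat H^-_{li}]=0$. In particular, the elements $\hat H^+_{0j}=\hat H_{0j}^-$ commute with the whole family.

For one corner we use the quantum Schur complement. By \cite[Lemma 1.1, Corollary 2.2]{LR}, the elements
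\[
t'_{ij}=t_{ij}-q^{-1}t_{1j}t_{in}t_{1n}^{-1},\qquad i\ge2,\quad j\le n-1,
\]
satisfy the defining relations of quantum matrices, and their minors are
\[
[I|J]'=(-q)^{-|I|}\,\big[\{1\}\cup I\,\big|\,J\cup\{n\}\big]\,t_{1n}^{-1}.
\]
Taking $2\le i,j\le n-1$, we get a homomorphism $\psi$ from $\cA_{n-2}$ to the localization of $\cA_n$ with
\[
\psi(\hat\tau^+_{kj})=(-q)^{-k-j}\,\hat\tau^+_{k+1,j}\,t_{1n}^{-1}.
\]
It extends to the inverses of the small upper-right minors, and $\psi(\hat H^+_{kj})=\hat H^+_{k+1,j}$. By induction on $n$, starting from the trivial cases $n=0,1$, the elements $\hat H^+_{kj}$ with $k\ge1$ commute. The same holds for $\hat H^-_{kj}$ by transposition.

Finally, \eqref{normal} and \eqref{star} give $M_F*f=e^{\hbar\,\ell_F(f)}f*M_F$ for homogeneous $f$. The statements about $M_F$ follow exactly as in the classical case.
\end{proof}

We turn to the linear brackets. Let $\mathfrak g_\omega$ be the Lie algebra with basis $e_{ij}$ and commutator $\{\cdot,\cdot\}_{lin}$. The entries of a small minor commute in $U(\mathfrak g_\omega)$, so this minor is a well-defined element of it.

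Fix $0\le k<n/2$ and a sign. Let $R$ and $C$ be the sets of rows and columns of $\Delta^\pm_{n-k}$. For a bijection $\sigma:R\to C$ and its fixed point $i$, let $\inv_i\sigma$ be the number of inversions involving $i$. Put
\[
\kappa_i(\sigma)=\inv_i\sigma-k+\frac12\,\omega(e_{ii},\Delta_k^\pm)-\frac12\sum_{a\in R}\sign(a-i)\,\omega(e_{ii},e_{a\sigma(a)}),
\]
and define a determinant of Capelli type
\begin{equation}\label{capelli}
\mathcal C_k^\pm(u)=(-1)^{kn}\Big(\sum_{\sigma:R\to C}(-1)^{\inv\sigma}\prod_{i\in R}\big(e_{i\sigma(i)}+\delta_{i\sigma(i)}(u+\kappa_i(\sigma))\big)\Big)(\Delta_k^\pm)^{-1}.
\end{equation}

\begin{Th}\label{ThU}
The small minors are normal in $U(\mathfrak g_\omega)$. In the localization by them, the coefficients of all the polynomials $\mathcal C_k^\pm(u)$ commute. The principal symbols of these coefficients are the functions $H_{kj}^\pm$.
\end{Th}
\begin{proof}
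We use the substitution from Drinfeld's quantum duality principle \cite{Dr}. Let $\cU\subset\cA_\omega[\hbar^{-1}]$ be the $\CC[[\hbar]]$-subalgebra generated by $l_{ij}=(t_{ij}-\delta_{ij})/\hbar$. The relations of $\cA_\omega$ have the form $[t_{ij},t_{kl}]_*=\hbar\,G_{ijkl}(t)$, where $G_{ijkl}$ is quadratic and reduces to \eqref{br} at $\hbar=0$. By admissibility, $t_{ij}\mapsto\delta_{ij}$ is a character of $\cA_\omega$. Hence $G_{ijkl}(E)=0$, and
\[
[l_{ij},l_{kl}]_*=\hbar^{-1}G_{ijkl}(E+\hbar l)\equiv\{e_{ij},e_{kl}\}_{lin}\big|_{e=l}\pmod{\hbar\,\cU}.
\]
The quadratic parts of these relations are the relations of the $t_{ij}$. By induction on the degree, the ordered monomials in $l_{ij}$ span $\cU$. They are independent because the ordered monomials in $t_{ij}$ are. Therefore $\cU/\hbar\,\cU=U(\mathfrak g_\omega)$.

For $k\le m$ the element $\hbar^{-k}\hat\Delta_k^\pm$ lies in $\cU$ and reduces to $\Delta_k^\pm$. Conjugation by it multiplies each $t_{ij}$ by a constant of the form $e^{\hbar\alpha}$, which is an automorphism of $\cU$. So this element is normal, and the reduction modulo $\hbar$ extends to the localizations.

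Now consider $\hat P(\lambda)=\sum_j\hat H^\pm_{kj}\lambda^{n-2k-j}$. Its terms are indexed by a bijection $\sigma:R\to C$ and a set $S$ of its fixed points; here $S$ is the complement of $I$ in $[k+1,n-k]$. Two fixed points never form an inversion, so the corresponding term is
\[
(-q)^{\inv\sigma-k(n-2k)}\prod_{i\in S}\Big(\lambda\,(-q)^{k-\inv_i\sigma}\Big)\prod_{a\in R\setminus S}t_{a\sigma(a)}\cdot(\hat\Delta_k^\pm)^{-1}.
\]
The positions of $i$ in $R$ and in $C$ differ by $k$, so $k-\inv_i\sigma$ is even. Rewrite this term as a $*$-product by \eqref{star}. Since $\omega(e_{ii},e_{i'i'})=0$, the contributions of different $i\in S$ to the scalar factor again multiply. Summing over $S$ we get
\[
\hat P(\lambda)=\sum_\sigma c_\sigma\Big({\prod_{i\in R}}^{\!*}\big(t_{i\sigma(i)}+\delta_{i\sigma(i)}\,\lambda\, e^{-\hbar\kappa_i(\sigma)}\big)\Big)*(\hat\Delta_k^\pm)^{-1},\qquad
c_\sigma=(-1)^{\inv\sigma+kn}+O(\hbar).
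\]
For $\lambda=-1+\hbar u$ each factor equals $\hbar\big(l_{i\sigma(i)}+\delta_{i\sigma(i)}(u+\kappa_i(\sigma))+O(\hbar)\big)$. Hence the coefficients of $\hbar^{2k-n}\hat P(-1+\hbar u)$ lie in the localization of $\cU$ and reduce to those of $\mathcal C_k^\pm(u)$. They commute by Theorem \ref{ThQ}. The statement about symbols is seen by comparing \eqref{capelli} with \eqref{P}.
\end{proof}

The monomials $\exp F$, where $F\in\cD$ has integer coefficients, are central in the localized algebra $U(\mathfrak g_\omega)$ by Lemma \ref{linalg}. So for rational $\omega$, and whenever $d=0$, Theorem \ref{ThU} quantizes the complete family of the linear bracket found in Theorem \ref{ThJK}.

\section*{Concluding remarks}

The divisor of the antidiagonal minors determines the family \eqref{br}, and its intersection with the line $L+\lambda E$ gives integrals common to all the pencils. The parameters only decide which monomials must be added and how the roots are divided between the Kronecker and the Jordan parts.

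Our completeness statements concern generic symplectic leaves. We have not studied the degenerate leaves, such as those of the Toda reductions, on which some denominators in \eqref{P} vanish. The reflection equation algebra is not among the algebras $\cA_\omega$, so the question of \cite{T2} about a spectral parameter in that algebra is not answered here. It would be interesting to find an analogue of Lemma \ref{exch} for it.

\end{document}
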